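# A short proof of the structure theorem for minimal orbits in complex flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani, Medori and Nacinovich showed that the CR geometry of the compact orbit of a real form in a complex flag manifold can be read from a cross-marked Satake diagram. We give a short proof of their results on finite type, the fundamental group, weak and Levi nondegeneracy, essential pseudoconcavity and CR functions. We need no diagrammatic criterion for CR fibrations, no structure constants, and no presentation of the fundamental groups of real flag manifolds. Levi nondegeneracy is decided by one inequality, which also corrects a list that was originally stated without proof.

## 1. The theorem

Let $\hat G$ be a connected complex semisimple Lie group, $\mathfrak g$ a real form of its Lie algebra $\hat{\mathfrak g}$, and $G$ the corresponding connected subgroup. A bar denotes conjugation with respect to $\mathfrak g$. Fix an Iwasawa decomposition $G=KAN$ and a Cartan subalgebra $\mathfrak h=\mathfrak t\oplus\mathfrak a$ with $\mathfrak t\subset\mathfrak k$.

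Let $R$ be the root system, $X_\alpha$ root vectors, and $B$ a basis of $R$ compatible with $N$. In the Satake diagram, a node $\alpha\in B$ is *black* if $\bar\alpha=-\alpha$ and *white* otherwise. The arrows come from an involution $\varepsilon$ of the diagram, recalled in §2. For $D\subset B$, let $\partial D$ be the set of nodes outside $D$ that are adjacent to $D$.

Given a set $\Phi\subset B$ of *crosses*, let the *degree* $d$ be the linear form equal to $1$ on $\Phi$ and $0$ on $B\setminus\Phi$. Put
$$\mathfrak q=\mathfrak q_\Phi=\hat{\mathfrak h}\oplus\bigoplus_{d(\alpha)\ge0}\mathbb CX_\alpha,\qquad \mathcal H=\mathfrak q+\bar{\mathfrak q}.$$
Every flag manifold of $\hat G$ is some $\hat G/Q_\Phi$. Its base point $o$ is fixed by $AN$, so $M=M_\Phi=G\cdot o=K\cdot o$ is compact. By Wolf [W], it is the only closed $G$-orbit, and it lies in the closure of every orbit. This is the *minimal orbit*. Its CR structure is given by $T^{0,1}_oM=\mathfrak q/(\mathfrak q\cap\bar{\mathfrak q})$, and $(\mathfrak g,\mathfrak q)$ is its *CR algebra*.

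As in [AMN], $M$ is called:

- *totally real* if $\mathfrak q=\bar{\mathfrak q}$, and *totally complex* if $\mathcal H=\hat{\mathfrak g}$;
- of *finite type* (fundamental) if $\mathcal H$ generates $\hat{\mathfrak g}$;
- *weakly nondegenerate* if $\mathfrak q$ is the only subalgebra between $\mathfrak q$ and $\mathcal H$;
- *Levi (strictly) nondegenerate* if $\mathfrak z=\{Z\in\bar{\mathfrak q}:[Z,\mathfrak q]\subset\mathcal H\}$ equals $\mathfrak q\cap\bar{\mathfrak q}$;
- *essentially pseudoconcave* if it has finite type and all scalar Levi forms are trace-free for some Hermitian metric [HN].

We use Bourbaki's numbering of simple roots, and $1\le p\le q$ in the names of classical algebras.

**Theorem.** Let $\Phi_0=\{\alpha\in\Phi:\alpha\text{ is white and }\varepsilon\alpha\in\Phi\}$.

**(A) Finite type.** $M$ has finite type if and only if $\Phi_0=\emptyset$. It is totally real if and only if $\Phi_0=\Phi$. The fibre of $M\to M_{\Phi_0}$ is the finite type minimal orbit with diagram $B\setminus\Phi_0$ and crosses $\Phi\setminus\Phi_0$.

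**(B) Fundamental group.** Let $M'$ be any connected homogeneous CR manifold with CR algebra $(\mathfrak g,\mathfrak q)$.

1. Suppose no $\alpha\in\Phi$ satisfies $\bar\alpha=\alpha$; this holds in finite type. Then $M$ is simply connected, $G\cap Q_\Phi$ is connected, and $M'$ is CR diffeomorphic to $M$.
2. In general $\pi_1(M)\cong\pi_1(M_{\Phi_0})$. Moreover, $M'$ fibres equivariantly over a covering of $M_{\Phi_0}$ by a map inducing an isomorphism on $\pi_1$.

*In the remaining parts, $\mathfrak g$ is simple, $\Phi\neq\emptyset$, and $M$ has finite type.*

**(C) Weak nondegeneracy.** Suppose $M$ is not totally complex. For $\alpha\in\Phi$, let $D(\alpha)$ be the component of $\alpha$ in $(B\setminus\Phi)\cup\{\alpha\}$. Let $\Pi$ consist of those $\alpha\in\Phi$ for which $D=D(\alpha)$ satisfies one of the following:

- (i) $D$ is black;
- (ii) $D\cup\partial D$ is white and $\varepsilon D\cap\Phi=\emptyset$.

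Then $M$ is weakly nondegenerate if and only if $\Pi=\emptyset$. The map $M\to M_{\Phi\setminus\Pi}$ is a CR fibration with complex fibres and a weakly nondegenerate base of finite type.

**(D) Levi nondegeneracy.** A weakly nondegenerate $M$ is Levi degenerate if and only if $\Phi$ lies in one connected component $J$ of the black nodes and, with $\theta$ the highest root of $J$,
$$d(\bar\beta)\le d(\theta)\quad\text{for every positive root }\beta\text{ with }d(\beta)=0.\tag{$*$}$$
The Levi nondegenerate orbits with $\Phi$ inside one black component are exactly these:

| $\mathfrak g$ | $\Phi$ |
|---|---|
| $\mathfrak{so}(p,q)$, $q-p=3$ or $q-p\ge5$ | $\{\alpha_{p+1}\}$ |
| $\mathfrak{sp}(p,q)$ | $\{\alpha_{2h-1}\}$, $1\le h\le p$ |
| E III | any nonempty subset of $\{\alpha_3,\alpha_4,\alpha_5\}$ except $\{\alpha_3,\alpha_5\}$ |
| E IV, E VII, E IX | any one or two black nodes, except $\{\alpha_4\}$ and $\{\alpha_2,\alpha_4\}$ |
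| F II | $\{\alpha_1\}$ or $\{\alpha_3\}$ |

**(E) Pseudoconcavity.** $M$ fails to be essentially pseudoconcave exactly in these cases:

| $\mathfrak g$ | Condition on $\Phi$ |
|---|---|
| $\mathfrak{su}(p,q)$, $p<q$ | contains a white node and meets $\{\alpha_p,\dots,\alpha_q\}$ |
| $\mathfrak{sp}(p,q)$, $p<q$ | meets both $\{\alpha_1,\alpha_3,\dots,\alpha_{2p-1}\}$ and $\{\alpha_i:i>2p\}$ |
| $\mathfrak{so}^*(2\ell)$, $\ell$ odd | meets $\{\alpha_{\ell-1},\alpha_\ell\}$ |
| E III | meets $\{\alpha_1,\alpha_6\}$, or equals $\{\alpha_3\}$ or $\{\alpha_5\}$ |
| F II | contains $\alpha_3$ |

**(F) CR functions.** Let $\Sigma$ be $\{\alpha_p,\alpha_q\}$ for $\mathfrak{su}(p,q)$ with $p<q$, $\{\alpha_{\ell-1},\alpha_\ell\}$ for $\mathfrak{so}^*(2\ell)$ with $\ell$ odd, $\{\alpha_1,\alpha_6\}$ for E III, and empty otherwise. Put $\Psi=\Phi\cap\Sigma$.

The smooth CR functions on $M$ are the pull-backs of those on $M_\Psi$, and real analytic CR functions separate the points of $M_\Psi$. The space of CR functions has dimension one if $\Psi=\emptyset$ and is infinite-dimensional otherwise. If $\Psi\ne\Phi$, global CR functions do not separate the points of $M$, even locally.

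### Previous results

The theorem is due to Altomani, Medori and Nacinovich [AMN], apart from $(*)$ and the corrections noted below. In the numbering of their July 2005 preprint, it comprises Theorems 8.6, 9.1, 9.3, 10.1, 11.5, 12.4, 13.4, 14.1 and 14.10, and Corollaries 8.7 and 9.5.

Later work extends parts of it.

- Finite type, weak nondegeneracy and topology of arbitrary orbits are treated in [AMN2], using specially adapted Weyl chambers and canonical fibrations.
- Following Fels [F], Marini, Medori and Nacinovich proved that weakly nondegenerate minimal orbits have Levi order at most two [MMN1]. They tabulated the orders in [MMN2], again through canonical CR fibrations.
- Semidefinite Levi forms attached to real roots are studied further in [AHNP, §7].
- Altomani [A] describes CR functions on arbitrary orbits using Tumanov's extension theorem.

None of these results is used below.

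### What is new

The contribution is the proof. Its main simplifications are these.

- In (B), a codimension count replaces the auxiliary CR structure, the transitivity theorem for the semisimple part of $K$, and Wiggerman's presentation of $\pi_1$.
- In (C), one symmetry argument replaces the fibration criterion, the classification of totally complex orbits, and the exclusion of real forms case by case.
- In (D), we prove the criterion $(*)$ without classification and deduce the list from it.
- In (E), an average and a limit reduce the problem to real roots. Symmetry then determines all the relative signs, so one criterion replaces the separate computations with Chevalley constants.

Several ideas come from [AMN]: the proof of (A), the fibration over a real flag manifold, testing with sums of simple roots along subdiagrams, the focus on real roots, and the rational curves and bounded domains in (F). The sparsity of the matrices in §6 is also used in [AHNP], and the subalgebra $\mathfrak q'$ of §4 comes from [MN]. We prove what we need of each.

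**Corrections.** The preprint states the list in (D) without proof. It omits $\{\alpha_3\}$ and $\{\alpha_5\}$ for E III, and $\{\alpha_2\}$ for E IV, E VII and E IX. It also includes $\mathfrak{so}(p,p+4)$ and numbers F II backwards. I have not compared the corrected list with the journal version or with the tables of [MMN2], and claim no priority for it. Finite type is assumed in the lemmas leading to Theorem 12.4, and we keep that hypothesis. In Theorem 14.10, $\alpha_5$ is a misprint for $\alpha_6$.

## 2. Preliminaries

Besides Wolf's theorem, we use only textbook structure theory [Ar, H, Kn]. A root is *real* if $\bar\alpha=\alpha$ and *imaginary* if $\bar\alpha=-\alpha$. Let $S_\alpha\subset\hat G$ be the three-dimensional complex subgroup belonging to $\pm\alpha$. We recall three facts.

- The imaginary roots are those supported on black nodes. For such a root, $G$ contains a compact real form of $S_\alpha$.
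- We have $\bar\alpha=w_\bullet\varepsilon\alpha$. Here $w_\bullet$ is the longest element of the Weyl group $W_\bullet$ of the black nodes, and $\varepsilon$ is a colour-preserving involution of the Dynkin diagram. On black nodes $\varepsilon=-w_\bullet$, so $\varepsilon$ preserves each black component.
- If $\mathfrak g$ is simple, then $B$ is connected, or consists of two white components exchanged by $\varepsilon$.

In particular:
$$\text{for white }\mu,\text{ the coefficient of }\varepsilon\mu\text{ in }\bar\alpha\text{ equals that of }\mu\text{ in }\alpha.\tag{1}$$
Hence the set $U$ of positive non-imaginary roots is stable under conjugation. Put
$$\bar d(\alpha)=d(\bar\alpha),\qquad s=d+\bar d,\qquad C=\{\gamma\in R:d(\gamma)>0,\ \bar d(\gamma)>0\}.$$
Both $d$ and $\bar d$ are nonnegative on $U$, and $s$ vanishes on imaginary roots. Thus $C\subset U$. The root vectors outside $\mathcal H$ are exactly the $X_{-\gamma}$ with $\gamma\in C$.

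Recall also that roots have connected support, and that the sum of a connected set of simple roots is a root.

**Lemma 1.** *For $\beta\in U$, the support of $\bar\beta$ contains $\varepsilon\mu$ for every white $\mu\in\operatorname{supp}\beta$. It also contains every black node of $\partial(\operatorname{supp}\beta)$.*

*Proof.* The first assertion is (1). If $\eta\in\partial(\operatorname{supp}\beta)$ is black, then $(\beta,\eta)<0$, so $(\bar\beta,\eta)>0$. As $\bar\beta$ is positive, its support contains $\eta$. ∎

## 3. Finite type and the fundamental group

**Proof of (A).** The subalgebras containing $\mathfrak q$ are the $\mathfrak q_\Theta$ with $\Theta\subset\Phi$. If $\Theta$ contains a black node $\alpha$, then $\mathfrak q_\Theta$ contains $X_\alpha$ but not its conjugate. If $\Theta$ is white, then $\bar{\mathfrak q}_\Theta=\mathfrak q_{\varepsilon\Theta}$ by (1). So $\mathfrak q_{\Phi_0}$ is the smallest conjugation-stable subalgebra containing $\mathfrak q$, that is, the subalgebra generated by $\mathcal H$. This proves both criteria.

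The fibre of $\hat G/Q_\Phi\to\hat G/Q_{\Phi_0}$ is the flag manifold with diagram $B\setminus\Phi_0$ and crosses $\Phi\setminus\Phi_0$. The radical of $Q_{\Phi_0}$ acts trivially on it. The fibre of $M\to M_{\Phi_0}$ is a compact orbit of $G\cap Q_{\Phi_0}$ in this manifold. Each of its components is therefore a compact orbit of the connected real form with Satake diagram $B\setminus\Phi_0$. By Wolf's theorem there is just one such orbit. It has finite type by the criterion. ∎

**Proof of (B).** A real simple root is white and, by (1), fixed by $\varepsilon$. So finite type implies the hypothesis of part 1. Assume that hypothesis.

Define $E=E_{\mathfrak a}+iE_{\mathfrak t}\in\mathfrak a+i\mathfrak t$ by $\alpha(E)=d(\alpha)$. The stabilizer of $o$ in $K$ is the centralizer of $E$, hence the common centralizer of $E_{\mathfrak a}$ and $E_{\mathfrak t}$. With $K'=Z_K(E_{\mathfrak a})$, we obtain a fibre bundle
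$$\operatorname{Ad}(K')E_{\mathfrak t}\longrightarrow M\longrightarrow K/K'=G/P,$$
where $P$ is the real parabolic subgroup defined by the dominant element $E_{\mathfrak a}$.

Consider the Bruhat cells $N^-wP/P$, with $w$ a shortest coset representative in the restricted Weyl group. The codimension of such a cell is the sum of the multiplicities of the restricted roots $\nu$ with $\nu(E_{\mathfrak a})>0$ and $w\nu<0$.

If $w\ne1$, some simple restricted root $\nu$ has $w\nu<0$, and minimality of $w$ gives $\nu(E_{\mathfrak a})>0$. Let $\alpha\in B$ restrict to $\nu$. If $\alpha$ were real, then $d(\alpha)=\nu(E_{\mathfrak a})>0$, contrary to the hypothesis. So $\alpha$ and $\bar\alpha$ are distinct roots restricting to $\nu$, and the cell has codimension at least two.

By transversality, every loop in $G/P$ can be moved into the contractible open cell. Thus $G/P$ is simply connected, and $K'$ is connected. Adjoint orbits of compact connected groups are simply connected. Hence $M$ is simply connected, and $G\cap Q_\Phi$ is connected.

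For any $\Phi$, the isotropy group of $M'$ normalizes $\mathfrak q$. Since $Q_\Phi$ is the normalizer of $\mathfrak q$, there is an equivariant covering $M'\to M$ that is a local CR diffeomorphism. This finishes part 1.

In general, the fibre of $M\to M_{\Phi_0}$ is connected and simply connected by (A) and part 1. So this map induces an isomorphism on $\pi_1$. Consequently $M'\to M$ is the pull-back of a covering $M''\to M_{\Phi_0}$, and $M'\to M''$ has that same fibre. It is equivariant because its fibres are the components of the fibres of $M'\to M_{\Phi_0}$. ∎

From now on, $\mathfrak g$ is simple, $\Phi\ne\emptyset$, and $M$ has finite type.

## 4. Weak nondegeneracy: proof of (C)

Let $\mathfrak q'$ be the largest $\mathfrak q$-submodule of $\hat{\mathfrak g}$ contained in $\mathcal H$. Then $\mathfrak q'=\mathfrak q+(\mathfrak q'\cap\bar{\mathfrak q})$. It follows that the $\mathfrak q$-module $[\mathfrak q',\mathfrak q']$ lies in $\mathcal H$, and hence in $\mathfrak q'$. So $\mathfrak q'$ is the largest subalgebra between $\mathfrak q$ and $\mathcal H$, and $M$ is weakly nondegenerate exactly when $\mathfrak q'=\mathfrak q$.

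Write $\mathfrak q'=\mathfrak q_{\Phi\setminus\Pi'}$. Comparing root spaces gives
$$\mathfrak q'=\mathfrak q+(\mathfrak q'\cap\bar{\mathfrak q}'),\qquad \mathfrak q'\cap\bar{\mathfrak q}'=(\mathfrak q\cap\bar{\mathfrak q}')+(\mathfrak q'\cap\bar{\mathfrak q}),\qquad \mathfrak q'+\bar{\mathfrak q}'=\mathcal H.$$
The first identity says that $M\to M_{\Phi\setminus\Pi'}$ is a CR fibration, and the second that its fibres are complex. The third, with the maximality of $\mathfrak q'$, shows that the base is weakly nondegenerate and of finite type.

It remains to prove $\Pi'=\Pi$. Fix $\alpha\in\Phi$ and put $D=D(\alpha)$. Then
$$\alpha\in\Pi'\iff\mathfrak q_{\Phi\setminus\{\alpha\}}\subset\mathcal H\iff\text{no root of }C\text{ is supported in }D.$$

Under (i), all roots supported in $D$ are imaginary. Under (ii), every such root $\gamma$ is orthogonal to the black nodes, so $\bar\gamma=\varepsilon\gamma$ has degree zero. Hence $\Pi\subset\Pi'$.

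Conversely, let $\alpha\in\Pi'$ and suppose (i) fails. The sum $\delta$ of the nodes of $D$ lies in $U$ and has degree one. As $\delta\notin C$, the support of $\bar\delta$ has no cross. Since $\partial D\subset\Phi$, Lemma 1 shows that
$$\partial D\text{ is white, and }\varepsilon\mu\notin\Phi\text{ for every white }\mu\in D.$$
If $D$ is white, this is (ii).

Otherwise the black nodes of $D$ form a nonempty union of black components, which is $\varepsilon$-stable. Then $\varepsilon D$ is connected, meets $D$, and avoids $\Phi\setminus\{\alpha\}$. Hence $\varepsilon D=D$. So $\partial D$ is an $\varepsilon$-stable set of white crosses, and it is empty by (A). As $\mathfrak g$ is simple, $D=B$. But then $C=\emptyset$ and $M$ is totally complex, which was excluded. ∎

## 5. Levi nondegeneracy: proof of (D)

The space $\mathfrak z$ is a module over $\mathfrak q\cap\bar{\mathfrak q}\supset\hat{\mathfrak h}$. Call a root $\alpha$ *null* if $X_{-\alpha}\in\mathfrak z\setminus\mathfrak q$. Explicitly, this means that $d(\alpha)>0\ge\bar d(\alpha)$, and that $\alpha+\beta\notin C$ for all roots $\beta$ with $d(\beta)\le0$. Thus $M$ is Levi degenerate exactly when a null root exists.

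Let $J$ be a black component with highest root $\theta$, and let $\beta\in U$ be a root not orthogonal to $J$. Let $\beta_0$ be the lowest root in the orbit of $\beta$ under the Weyl group of $J$. Its inner products with the nodes of $J$ are nonpositive and not all zero. Hence $(\beta_0,\theta)<0$, and both $\beta_0$ and $\beta_0+\theta$ lie in $U$. Since $s$ vanishes on $J$,
$$s(\beta)=d(\beta_0)+d(\theta)+\bar d(\beta_0+\theta)\ge d(\theta),\qquad 0\le d(\beta_0)\le d(\beta).\tag{2}$$

**Step 1.** *If $M$ is weakly nondegenerate and has a null root $\alpha$, then the highest root of some black component is null.*

Let $\mathfrak e\subset\mathcal H$ be a subalgebra containing $\hat{\mathfrak h}$ and $X_{-\alpha}$. We claim that some root $\beta$ satisfies
$$X_{-\beta}\in\mathfrak q\setminus\mathfrak e,\qquad \alpha+\beta\in R,\qquad d(\alpha+\beta)>0.\tag{3}$$
Suppose not. Then every root vector of $\mathfrak q$ outside $\mathfrak e$ sends $X_{-\alpha}$ into $\mathfrak q$. Order the Poincaré–Birkhoff–Witt monomials of $\mathfrak q$ so that these vectors act first. Each monomial then sends $X_{-\alpha}$ into $\mathfrak q$ or into $\mathfrak e$. So $X_{-\alpha}\in\mathfrak q'=\mathfrak q$, a contradiction.

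For any $\beta$ as in (3), nullity gives $\bar d(\alpha+\beta)\le0$. We use this twice.

First take $\mathfrak e=\bar{\mathfrak q}$. Then $\bar d(\beta)>0$, so $\bar d(\alpha)<0<d(\alpha)$. Thus $\alpha$ is a positive imaginary root. Let $J$ be the black component supporting it, and $\theta$ the highest root of $J$.

Now take for $\mathfrak e$ the parabolic subalgebra whose roots are $U$ and the imaginary roots. Then $\beta\in U$ and $d(\beta)=0$. One of $\beta$ and $\alpha+\beta$ is not orthogonal to $\alpha$, so (2) gives
$$d(\theta)\le s(\beta)=s(\alpha+\beta)\le d(\alpha)\le d(\theta).$$
We can pass from $\alpha$ to $\theta$ through roots by adding nodes $\eta\in J$ one at a time. Since $d(\alpha)=d(\theta)$, these nodes are uncrossed, so $X_{-\eta}\in\mathfrak q\cap\bar{\mathfrak q}$. Hence $\theta$ is null.

**Step 2.** *If $\theta$ is null, then $\Phi\subset J$.*

Otherwise take a shortest path $\mu_1,\dots,\mu_r$ outside $J$ with $\mu_1\in\partial J$ and $\mu_r\in\Phi\cup\varepsilon\Phi$. The node $\mu_1$ is white. After applying $\varepsilon$ to the path if necessary, one of the following holds.

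- The node $\mu_r$ is black and crossed. Put $\beta=\mu_1+\dots+\mu_{r-1}$.
- The node $\mu_r$ is white and $\varepsilon\mu_r$ is crossed. Then $\mu_r\notin\Phi$ by (A). Put $\beta=\mu_1+\dots+\mu_r$.

In both cases $\beta\in U$, $d(\beta)=0$ and $(\beta,\theta)<0$, so $\beta+\theta\in U$. By Lemma 1, the support of $\bar\beta$ contains a cross outside $J$. So does the support of $\overline{\beta+\theta}=\bar\beta-\theta$. Thus $\beta+\theta\in C$, contradicting nullity.

**Step 3.** *Let $\Phi\subset J$. If $(*)$ holds, then $\theta$ is null. If $(*)$ fails, then $\theta$ is not null and $C\ne\emptyset$.*

Suppose $\theta+\beta\in C$ for a root $\beta$ with $d(\beta)\le0$. Then $\beta\in U$, $d(\beta)=0$ and $\bar d(\beta)>d(\theta)$. So $(*)$ fails. This proves the first assertion.

Conversely, let $\beta$ violate $(*)$, so that $d(\beta)=0$ and $s(\beta)>d(\theta)$. The formula $\bar\mu=w_\bullet\varepsilon\mu$ shows that $s$ vanishes on every node outside $\partial J$. Hence $\operatorname{supp}\beta$ meets $\partial J$, and $J\cup\operatorname{supp}\beta$ is connected. Also $J\not\subset\operatorname{supp}\beta$, because $J$ contains a cross. Some node of $J$ therefore lies in $\partial(\operatorname{supp}\beta)$, and $\beta$ is not orthogonal to $J$. Now (2) gives $d(\beta_0)=0$ and $\beta_0+\theta\in C$.

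Steps 1–3 prove the criterion in (D).

**The list.** Let $\Phi\subset J$. Levi nondegeneracy implies weak nondegeneracy, since $\mathfrak q'\cap\bar{\mathfrak q}\subset\mathfrak z$. By the three steps and (C), $M$ is therefore Levi nondegenerate exactly when $(*)$ fails and
$$\text{every cross is joined to a white node by a path containing no other cross.}\tag{4}$$

The noncompact simple algebras with black nodes are the following.

| $\mathfrak g$ | Indices $i$ of the black nodes |
|---|---|
| $\mathfrak{sl}(n,\mathbb H)$ | $i$ odd |
| $\mathfrak{su}(p,q)$ | $p<i<q$ |
| $\mathfrak{so}(p,q)$, $q-p\ge3$ | $i>p$ |
| $\mathfrak{sp}(p,q)$ | $i$ odd, or $i>2p$ |
| $\mathfrak{so}^*(2\ell)$ | $i$ odd, $i<\ell$ |
| E III | $3,4,5$ |
| E IV, E VII, E IX | $2,3,4,5$ |
| E VI | $2,5,7$ |
| F II | $1,2,3$ |

For $\mu\in\partial J$, the part of $\bar\mu=w_\bullet\varepsilon\mu$ supported in $J$ is the highest weight minus the lowest weight of the irreducible $J$-module with lowest weight $\varepsilon\mu$. For a defining module of type A or C, or its dual, this difference is $\theta$.

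The only other modules in the table are vector modules of orthogonal algebras (up to triality) and the spin module of $B_3$. In standard coordinates their differences are $2e_1$ and $e_1+e_2+e_3$. Each equals $\theta+\eta$, where $\eta$ is the neighbour of $\mu$ in $J$. Call these nodes $\eta$ *special*. They are:

- $\alpha_{p+1}$ in $\mathfrak{so}(p,q)$, for $q-p=3$ or $q-p\ge5$;
- $\alpha_{2p-1}$ in $\mathfrak{sp}(p,p)$;
- $\alpha_4$ in E III;
- $\alpha_3$ and $\alpha_5$ in E IV, E VII and E IX;
- $\alpha_3$ in F II.

If a special node is crossed, $(*)$ fails with $\beta=\mu$.

If no special node is crossed, then $s=d(\theta)$ on $\partial J$ and $s=0$ on the other nodes. So $(*)$ fails exactly when the highest root of some component of $B\setminus\Phi$ has coefficient sum at least two on $\partial J$. This can happen in two ways.

*The component contains two nodes of $\partial J$.* The path between them must then miss part of $J$. This occurs exactly for E III with $\Phi=\{\alpha_3\}$ or $\{\alpha_5\}$, and for E IV, E VII and E IX with $\Phi=\{\alpha_2\}$.

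*One node of $\partial J$ has coefficient at least two.* The component is then not of type A. Components of type C arise for $\mathfrak{sp}(p,q)$ with $\Phi=\{\alpha_{2h-1}\}$, $h\le p$, and for F II with $\Phi=\{\alpha_1\}$. There the coefficient is two. The only other candidates are of type D in $\mathfrak{so}^*(2\ell)$ and of type $E_6$ in E VI. There the coefficient is one.

Imposing (4) on these cases gives the table in (D). ∎

## 6. Pseudoconcavity: proof of (E)

For the Killing form $\langle\,,\rangle$, the annihilator of $\mathcal H$ is spanned by the $X_\gamma$ with $\gamma\in C$. The scalar Levi forms at $o$, pulled back to $\mathfrak q$, are therefore
$$L_\xi(Z,W)=i\langle\xi,[Z,\bar W]\rangle,\qquad \xi\in\mathfrak g\cap\bigoplus_{\gamma\in C}\mathbb CX_\gamma.$$

The orbit is essentially pseudoconcave exactly when no nonzero $L_\xi$ is semidefinite. Necessity is clear. For sufficiency, convex separation gives a linear functional on the Hermitian forms on $T_o^{0,1}M$ that kills the Levi forms and is positive on all nonzero positive semidefinite forms. Average it over the stabilizer of $o$ in $K$. It is then the trace with respect to an invariant Hermitian metric, which $K$ transports over $M$.

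For a real root $\gamma$, choose $X_\gamma\in\mathfrak g$ and write $L_\gamma=L_{X_\gamma}$.

**Lemma 2.** *If some $L_\xi$ is nonzero and semidefinite, then so is $L_\gamma$ for some real root $\gamma\in C$.*

*Proof.* We may assume $L_\xi\ge0$. This condition defines a closed convex cone invariant under $\exp\mathfrak h$. Averaging $\xi$ over the torus $\exp\mathfrak t$ keeps $L_\xi$ nonzero and leaves a sum $\sum c_\gamma X_\gamma$ over real roots. Discard the terms with $c_\gamma L_\gamma=0$.

Choose $H\in\mathfrak a$ on which the remaining roots take distinct values, and let $\gamma$ take the largest. Then
$$c_\gamma X_\gamma=\lim_{t\to+\infty}e^{-t\gamma(H)}\operatorname{Ad}(\exp tH)\xi$$
lies in the cone. ∎

The form $L_\gamma$ has $\hat{\mathfrak h}$ in its kernel. For roots $\beta,\beta'$ of degree at most zero,
$$L_\gamma(X_{-\beta},X_{-\beta'})\ne0\iff\beta+\bar\beta'=\gamma.\tag{5}$$
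Each row of this matrix has at most one nonzero entry. So $L_\gamma$ is semidefinite exactly when it is diagonal and its nonzero entries have one sign.

Identify the restriction of a root $\beta$ to $\mathfrak a$ with $(\beta+\bar\beta)/2$. A nonzero diagonal entry requires both $\gamma$ and $\gamma/2$ to be restricted roots. Thus **$M$ is essentially pseudoconcave whenever the restricted root system is reduced.**

The remaining algebras are the five types listed in (E). Their restricted root system is $BC_p$, with positive roots $f_h$, $2f_h$ and $f_h\pm f_k$ for $h<k$. Each $\gamma_h=2f_h$ is a real root. Let $V_h$ be the set of roots restricting to $f_h$.

The table below splits $V_h$ into two halves $V_h^\pm$ exchanged by conjugation. It also gives the supports $I_h^\pm$ of their lowest roots, written as sets of indices.

| $\mathfrak g$ | $\gamma_h$ | $V_h^+$; $V_h^-$ | $I_h^+$; $I_h^-$ |
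|---|---|---|---|
| $\mathfrak{su}(p,q)$, $n=p+q$ | $e_h-e_{n+1-h}$ | $\{e_h-e_j\}$; $\{e_j-e_{n+1-h}\}$, $p<j\le q$ | $[h,p]$; $[q,n-h]$ |
| $\mathfrak{sp}(p,q)$ | $e_{2h-1}+e_{2h}$ | $\{e_{2h}\pm e_j\}$; $\{e_{2h-1}\pm e_j\}$, $j>2p$ | $[2h,2p]$; $[2h-1,2p]$ |
| $\mathfrak{so}^*(2\ell)$, $\ell=2p+1$ | $e_{2h-1}+e_{2h}$ | $\{e_j-e_\ell\}$; $\{e_j+e_\ell\}$, $j=2h-1,2h$ | $[2h,\ell-1]$; $[2h,\ell-2]\cup\{\ell\}$ |
| E III, $h=1$ | the highest root | $W_\bullet(\alpha_1+\alpha_2+\alpha_3+\alpha_4)$; $W_\bullet(\alpha_2+\alpha_4+\alpha_5+\alpha_6)$ | $\{1,2,3,4\}$; $\{2,4,5,6\}$ |
| E III, $h=p=2$ | $\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$ | $W_\bullet\alpha_1$; $W_\bullet\alpha_6$ | $\{1\}$; $\{6\}$ |
| F II, $p=1$ | $e_1$ | $\frac12(e_1\pm e_2\pm e_3\pm e_4)$ with an odd; an even number of minus signs | $\{4\}$; $\{3,4\}$ |

For E III, each displayed orbit has four elements, which accounts for the multiplicity eight of $f_h$.

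Each half is a single orbit of the group generated by the reflections in those imaginary roots $\eta$ for which $\gamma_h\pm\eta\notin R$. In the simply laced cases this group is all of $W_\bullet$. For $\mathfrak{sp}(p,q)$ use the roots in the coordinates $j>2p$. For F II use $e_i\pm e_j$ with $2\le i<j$.

**Lemma 3.** *The root $\gamma_h$ lies in $C$ and has a nonzero semidefinite Levi form if and only if:*

- (a) *$\Phi$ meets exactly one of $I_h^+$ and $I_h^-$;*
- (b) *$d(\gamma_p)>0$;*
- (c) *no root of degree zero restricts to $2f_h$.*

*Proof.* Condition (c) implies $\gamma_h\in C$, so we may assume $\gamma_h\in C$ throughout. For $k<p$ we have $\gamma_k-\gamma_p=\beta+\bar\beta$ with $\beta\in U$. Hence
$$d(\gamma_k)\ge d(\gamma_p)\quad\text{for all }k.\tag{6}$$

*Diagonal entries.* For $\beta\in V_h$, consider the sign of the nonzero real number
$$i\langle X_{\gamma_h},[X_{-\beta},\overline{X_{-\beta}}]\rangle.$$
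It does not depend on the scaling of $X_{-\beta}$, and it changes when $\beta$ is replaced by $\bar\beta$. Each reflection used above is realized in $G\cap S_\eta$. This group commutes with conjugation and fixes $X_{\gamma_h}$, so the reflection preserves the sign.

Thus the sign is constant on each half and opposite on the two halves. A half contains a root of degree zero exactly when its lowest root has degree zero. So (a) says that the diagonal is nonzero and has one sign. Assume (a) from now on.

*If (b) or (c) fails, there is an off-diagonal entry.* Suppose a root $\beta'$ of degree zero restricts to $2f_h$. Then $\beta'\ne\gamma_h$ and $(\beta',\gamma_h)>0$. So $\beta=\beta'-\gamma_h$ is an imaginary root of negative degree, and $\beta+\bar\beta'=\gamma_h$.

Suppose instead that $d(\gamma_p)=0$, so $h<p$. By $\mathfrak{sl}_2$-theory, the restricted root spaces satisfy $\mathfrak g_{f_h}=[\mathfrak g_{f_h-f_p},\mathfrak g_{f_p}]$. A root of degree zero in $V_h$, which exists by (a), is therefore a sum of two roots in $U$, one of which restricts to $f_h-f_p$. Call that one $\beta$; it has degree zero. Since $(\beta,\gamma_p)<0$, the sum $\beta'=\beta+\gamma_p$ is a root of degree zero. Again $\beta+\bar\beta'=\gamma_h$.

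*If (b) and (c) hold, there is no off-diagonal entry.* Suppose $\beta\ne\beta'$ give a nonzero entry in (5). Conjugating gives $\beta'+\bar\beta=\gamma_h$, so $\beta'-\beta$ is fixed by conjugation. The restrictions of $\beta$ and $\beta'$ are thus distinct and add up to $2f_h$. After exchanging the two roots if necessary, these restrictions are $f_h-f_k$ and $f_h+f_k$ for some $k$, and $\beta'=\beta+\gamma_k$. In particular $\beta'\in U$, so $d(\beta')=0$.

- If $k=h$, this contradicts (c).
- If $k>h$, then $\beta\in U$, so $d(\beta')\ge d(\gamma_k)>0$ by (b) and (6).
- If $k<h$, then $-\bar\beta\in U$, so $d(\beta')\ge d(\gamma_h)>0$.

Each case is impossible. ∎

It remains to read off when (a)–(c) hold for some $h$. In the three simply laced types, $2f_h$ has multiplicity one, so (b) implies (c) by (6).

- **$\mathfrak{su}(p,q)$.** Condition (b) says that $\Phi$ meets $\{\alpha_p,\dots,\alpha_q\}$. Condition (a) requires a white cross. If there is one, take the largest $h\le p$ for which $\alpha_h$ or $\varepsilon\alpha_h=\alpha_{n-h}$ is crossed. By (A) only one of them is crossed, so (a) holds.
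- **$\mathfrak{so}^*(2\ell)$.** Condition (a) requires a cross at $\alpha_{\ell-1}$ or $\alpha_\ell$. By (A) they are not both crossed, so such a cross gives (a) and (b) with $h=p$.
- **E III.** By (A), $\alpha_2\notin\Phi$, so (b) holds. For $h=2$, condition (a) says that $\alpha_1$ or $\alpha_6$ is crossed. If neither is, (a) for $h=1$ says that $\Phi=\{\alpha_3\}$ or $\{\alpha_5\}$.
- **$\mathfrak{sp}(p,q)$.** By (A), all crosses are black. Condition (a) says that $\alpha_{2h-1}$ is the last cross before $\alpha_{2p}$. The lowest root restricting to $2f_h$ is $2e_{2h}$. Given (a), condition (c) therefore says that some $\alpha_i$ with $i>2p$ is crossed. This implies (b).
- **F II.** By (A), $\alpha_4\notin\Phi$, so (a) says that $\alpha_3\in\Phi$. This implies (b) and (c), because the lowest root restricting to $2f_1$ is $e_1-e_2=\alpha_2+2\alpha_3+2\alpha_4$.

These are the cases listed in (E). ∎

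## 7. CR functions: proof of (F)

Regard $\hat{\mathfrak g}$ as the left-invariant complex vector fields on $G$. A smooth function $f$ on $M$ is CR exactly when its lift $\tilde f(g)=f(g\cdot o)$ is annihilated by $\mathfrak q$.

**Lemma 4.** *Let $\alpha\in\Phi$. Suppose either that $\alpha$ is black, or that all crosses are white and $\alpha+\bar\alpha\notin R$. Then $M$ contains the rational curve $Y=S_\alpha\cdot o$, and every CR function on $M$ is the pull-back of one on $M_{\Phi\setminus\{\alpha\}}$.*

*Proof.* We first find a connected subgroup $S\subset G$ with $S\cdot o=Y$ whose complexified Lie algebra contains $X_{-\alpha}$. If $\alpha$ is black, take the compact form of $S_\alpha$.

In the second case $\varepsilon\alpha\notin\Phi$ by (A), so $d(\bar\alpha)=0$ and $S_{\bar\alpha}$ fixes $o$. By (1), $\alpha-\bar\alpha$ has coefficients of both signs, so it is neither zero nor a root. Hence $S_\alpha$ and $S_{\bar\alpha}$ commute, and $S_{\bar\alpha}$ fixes $Y$ pointwise. Take for $S$ the subgroup with Lie algebra $\{Z+\bar Z:Z\in\operatorname{Lie}S_\alpha\}$.

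A CR function $f$ is holomorphic, hence constant, on every curve $gY$ with $g\in G$. So $\tilde f$ is right $S$-invariant and is annihilated by $X_{-\alpha}$. This vector and $\mathfrak q$ generate $\mathfrak q_{\Phi\setminus\{\alpha\}}$, which therefore annihilates $\tilde f$. The isotropy group of $M_{\Phi\setminus\{\alpha\}}$ is connected by (B). Thus $\tilde f$ descends to a CR function on that orbit. ∎

Use Lemma 4 to remove first all black crosses, and then all white crosses with $\alpha+\bar\alpha\notin R$. The crosses that remain are those lying in some $V_h$. By the table in §6, the simple roots in the sets $V_h$ are the elements of $\Sigma$, together with $\alpha_{2p}$ for $\mathfrak{sp}(p,q)$ and $\alpha_4$ for F II. The last two are white and fixed by $\varepsilon$, so they are not crossed.

The remaining set is therefore $\Psi$, and the CR functions on $M$ are the pull-backs of those on $M_\Psi$. If $\Psi\ne\Phi$, the first removal gives a curve through $o$ on which all CR functions are constant. They then fail to separate points locally.

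If $\Psi=\emptyset$, then $M_\Psi$ is a point. Otherwise $\Psi$ is a single node by (A), since $\varepsilon$ exchanges the two nodes of $\Sigma$. The flag manifolds of these two nodes are the compact duals of the Hermitian symmetric space $G/K$ with its two invariant complex structures.

By the Borel and Harish-Chandra embedding theorems [H, Ch. VIII, §7], $G/K$ is an open $G$-orbit in $\hat G/Q_\Psi$ that is bounded in an affine chart $\mathbb C^m$. Its closure contains $M_\Psi$, so $M_\Psi\subset\mathbb C^m$. Polynomials restrict to real analytic CR functions that separate the points of $M_\Psi$. As $M_\Psi$ has positive dimension, these functions span an infinite-dimensional space. ∎
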